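\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}

\begin{document}
\small

\title{\bf Subgaussian sections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We prove that every convex body has sections of almost
full dimension on which all linear functionals are subgaussian. If $K$
is an isotropic convex body in $\R^n$ then, with probability
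exponentially close to one, a random section $D$ of $K$ of dimension
$(1-\varepsilon)n$ satisfies
$$|\{y\in D:\,|\langle y-{\rm bar}(D),\theta\rangle|\gr t\}|
\ls 2\exp(-c(\varepsilon)t^2)\,|D|$$
for every unit vector $\theta$ and every $t>0$. The dependence on
$\varepsilon$ is optimal up to a power of $\log(1/\varepsilon)$. The
proof compares the $L_q$--centroid bodies of the sections with the
level sets of the marginals, along a random flag. It also applies to
log-concave measures conditioned on random linear measurements.
\end{abstract}

\section{Introduction}

A convex body is now known to be subgaussian in some directions. In
this note we show that it becomes subgaussian in all directions when we
pass to a random section of proportional dimension. The $\psi_2$--norm
of a function $g$ with respect to a probability measure $\nu$ is
\begin{equation}\label{psi}
\|g\|_{\psi_2}=\inf\Big\{t>0:\int e^{g^2/t^2}d\nu\ls 2\Big\}
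\simeq\sup_{q\gr1}\frac{\|g\|_{L_q(\nu)}}{\sqrt q}.
\end{equation}
Let $D\subset\R^n$ be a compact convex set of dimension $m$, equipped
with its uniform probability measure, and let ${\rm bar}(D)$ be its
barycenter. The parameter that we study is
\begin{equation}
b(D)=\max_{\theta\in S^{n-1}}
\|\langle\cdot-{\rm bar}(D),\theta\rangle\|_{\psi_2}.
\end{equation}
If $|D|^{1/m}\simeq1$, then $b(D)$ is at least an absolute constant. It
is bounded for the Euclidean ball and the cube of volume one, while for
the cross-polytope of volume one it is of order $\sqrt m$. A unit vector
$\theta$ parallel to $D$ is a $\psi_2$--direction with constant $B$ if
the $\psi_2$--norm of $\langle\cdot-{\rm bar}(D),\theta\rangle$ is at
most $B$ times its $L_1$--norm.

Every convex body has an affine image $K$ which is isotropic: $|K|=1$,
${\rm bar}(K)=0$, and the covariance matrix of $K$ is $L_K^2$ times the
identity. Interest in subgaussian estimates goes back to Bourgain's work
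on the isotropic constant $L_K$ (see \cite{Bou}). Klartag and Lehec
\cite{KL}, using a bound of Guan, have since proved that $L_K\simeq1$.

V.~Milman asked whether every convex body has a $\psi_2$--direction with
an absolute constant. This was shown up to logarithmic factors by
Klartag \cite{Kl}, by Giannopoulos, Pajor and Paouris \cite{GPP}, and by
Giannopoulos, Paouris and Valettas \cite{GPV}. Letwin and Mikulincer
\cite{LM} recently gave a complete answer, and found $9n/10$ orthogonal
directions of this kind. Giannopoulos, Pafis and Tziotziou \cite{GPT}
then obtained sharp bounds for the volume, the projections and the mean
width of the body $\Psi_2(K)$ whose support function is the
$\psi_2$--norm. These results cannot be extended to large subspaces of
functionals: on the cross-polytope, every $d$--dimensional subspace
contains a direction whose $\psi_2$--constant is at least $c\sqrt d$
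(see Remark~\ref{sharp}). For a random subspace of dimension
$(\log n)^4$, a polylogarithmic upper bound was given by Giannopoulos,
Hioni and Tsolomitis \cite{GHT}.

Our main result says that this obstruction disappears if we restrict the
body to a subspace, rather than the functionals.

\begin{theorem}\label{main}
Let $K$ be an isotropic convex body in $\R^n$ and let $1\ls k\ls n/2$.
Let $F$ be a random subspace of codimension $k$ and let $X$ be an
independent uniform point of $K$. With probability at least
$1-Ce^{-ck}$, the section $D=K\cap(X+F)$ satisfies
$c\ls|D|^{1/k}\ls C$ and
\begin{equation}\label{mainbound}
b(D)\ls C\sqrt{\frac nk}\,
\min\Big\{\log^2\frac{en}{k},\ \sqrt{\log n}\Big\},
\end{equation}
where $c,C>0$ are absolute constants. If $K=-K$, the same is true for
the central section $D=K\cap F$.
\end{theorem}

In particular, for an isotropic symmetric convex body in large even
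dimension there is an orthogonal decomposition $\R^n=F\oplus F^\perp$,
with $\dim F=n/2$, such that $b(K\cap F)\ls C$ and
$b(K\cap F^\perp)\ls C$. For the cross-polytope this statement contains
Kashin's theorem \cite{Ka}. The same example shows that
\eqref{mainbound} has the optimal order when $k\gr\varepsilon n$ and
when $\log n\ls k\ls n^{1-\varepsilon}$, for fixed $\varepsilon>0$.

Control of all directions has consequences for nonlinear functions. Part
(ii) of the next statement combines Theorem~\ref{main} with the recent
preprint \cite{OAI}, which proves a conjecture of Bizeul \cite{Biz1}.
That preprint is used nowhere else in this note.

\begin{corollary}\label{cor}
Let $\varepsilon>0$, let $\varepsilon n\ls k\ls n/2$, and let $\lambda$
be the uniform probability measure on the section $D$ of
Theorem~{\rm\ref{main}}. With probability at least $1-Ce^{-ck}$ the
following hold.

{\rm (i)} For all $\theta\in S^{n-1}$ and $t>0$,
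$\lambda\{y:|\langle y-{\rm bar}(D),\theta\rangle|\gr t\}
\ls2e^{-c(\varepsilon)t^2}$.

{\rm (ii)} For all smooth $\varphi$,
${\rm Ent}_\lambda(\varphi^2)\ls
C(\varepsilon)\int\|\nabla\varphi\|_2^2\,d\lambda$.

{\rm (iii)} The set of $\psi_2$--directions of $D$ with constant
$C(\varepsilon)$ has measure at least $1-e^{-n}$ in the unit sphere of
$F$, and it contains the unit sphere of a subspace of codimension at
most $\varepsilon n$ in $F$.
\end{corollary}

The main difficulty lies in the moments of order $q\ls k$. For $q\gr k$,
the $L_q$--centroid body of a section is controlled by the corresponding
section of the $L_q$--centroid body of $K$, and diameters of random
sections of centroid bodies were estimated in \cite{GHT}. For smaller
$q$ this comparison loses a factor which grows with $k/q$. When $k=n/2$
it bounds the standard deviations of the section only by $C\sqrt n$,
whereas we need a constant. The estimate for small $q$ holds for every
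log-concave measure.

\begin{theorem}\label{measure}
Let $\mu$ be an isotropic log-concave probability measure on $\R^n$ and
let $1\ls k\ls n/2$. Let $F$ be a random subspace of codimension $k$,
let $X$ be an independent point with law $\mu$, and let $\mu_A$ be the
conditional measure of $\mu$ on $A=X+F$. With probability at least
$1-Ce^{-ck}$,
\begin{equation}
\|\langle\cdot-{\rm bar}(\mu_A),\theta\rangle\|_{L_q(\mu_A)}
\ls C\sqrt{\frac nk}\,\sqrt q
\end{equation}
for all $\theta\in S^{n-1}$ and all $1\ls q\ls k$. If $\mu$ is even, the
same is true for $A=F$.
\end{theorem}

This may be compared with Eldan's stochastic localization \cite{El}.
Conditioning $\mu$ on a Gaussian observation of $X$ with variance $1/t$
gives a measure that is subgaussian with constant $C/\sqrt t$, because
its density has an explicit Gaussian factor. Theorem~\ref{measure} shows
that $tn$ noiseless random measurements have the same effect on moments
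up to order $tn$, although no such factor is present.

We now describe the argument. Consider a flag $A'\subset A$, where $A'$
is a hyperplane of $A$ with unit normal $u$. In the symmetric case, the
$L_q$--norm of $\langle\cdot,u\rangle$ on $A$ can be read in two ways.
For fixed $A$ it is the support function of a centroid body. For fixed
$A'$ it is, up to a constant, the radial function of a level set of a
marginal of $\mu$. This relation is classical: it underlies the bodies
of K.~Ball \cite{Ball} and their use in \cite{GPP} and \cite{Pa}. We
pass three times from one reading to the other. The first passage shows
that the level set has no short chords. The second shows that it cannot
be wide on a substantial set of directions. The third shows that a single
heavy-tailed direction in $A$ would force it to be so. We also use an
idea from \cite{LM}: negative moments give subgaussian behaviour at level
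$q$ on a set of directions of measure $e^{-Cq}$.

\begin{notation}
The Euclidean norm and its unit ball are $\|\cdot\|_2$ and $B_2^n$. The
volume of a convex set in its affine hull is $|\cdot|$. For a subspace
$E$ we write $P_E$ for the orthogonal projection, $S_E$ for the unit
sphere and $\sigma$ for the uniform probability measure on $S_E$. Random
subspaces are Haar distributed. If $A=x+F$ is an affine subspace, then
$A^\perp=F^\perp$. For a symmetric convex body $V$ with support function
$h_V$ we put $R(V)=\max_{S^{n-1}}h_V$ and $w(V)=\int h_V\,d\sigma$. A
log-concave probability measure is isotropic if it is centered and has
identity covariance; its density is taken upper semicontinuous. The
symbols $c,C$ stand for positive absolute constants, not always the same,
and $a\simeq b$ means $ca\ls b\ls Ca$. Standard facts quoted without
reference can be found in \cite{BGVV}.
\end{notation}

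\section{Centroid bodies of a random section}

Let $\nu$ be a centered log-concave probability measure with a density
on $\R^m$. For $q\gr1$, its $L_q$--centroid body $Z_q(\nu)$ has support
function $h_{Z_q(\nu)}(\theta)=\|\langle\cdot,\theta\rangle\|_{L_q(\nu)}$.
We need four known facts. First, Borell's lemma gives
\begin{equation}\label{borell}
Z_p(\nu)\subseteq Z_q(\nu)\subseteq C\frac qp\,Z_p(\nu),\qquad 1\ls p\ls q.
\end{equation}
Second, if the density of $\nu$ is at most $\alpha^m$ and $1\ls q\ls m$,
then $|Z_q(\nu)|^{1/m}\gr c\alpha^{-1}\sqrt{q/m}$ (Lutwak, Yang and Zhang
\cite{LYZ}; see \cite{PP} for measures). By the Blaschke--Santal\'o
inequality,
\begin{equation}\label{lyz}
\int_{S^{m-1}}h_{Z_q(\nu)}^{-m}\,d\sigma
=\frac{|Z_q(\nu)^\circ|}{|B_2^m|}\ls\Big(\frac{C\alpha}{\sqrt q}\Big)^m.
\end{equation}
Third, Paouris \cite{Pa} proved that for integers $1\ls q\ls m-1$,
\begin{equation}\label{paouris}
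\Big(\int_{S^{m-1}}h_{Z_q(\nu)}^{-q}\,d\sigma\Big)^{-1/q}
\simeq\sqrt{\frac qm}\Big(\int\|y\|_2^{-q}d\nu\Big)^{-1/q}
\ls\sqrt{\frac qm}\int\|y\|_2\,d\nu.
\end{equation}
Finally, an isotropic log-concave density $g$ on $\R^d$ satisfies
\begin{equation}\label{slicing}
c^d\ls\|g\|_\infty\ls C^d.
\end{equation}
The lower bound is elementary and the upper bound is the theorem of
\cite{KL}.

From now on $\mu$ is an isotropic log-concave measure on $\R^n$ with
density $f$, $1\ls k\ls n/2$ and $m=n-k$. The density of the marginal of
$\mu$ on a subspace $E$ is denoted by $f_E$; it is again isotropic and
log-concave. We treat the two cases of Theorem~\ref{measure} together.
Thus either $X$ has law $\mu$, or $\mu$ is even and $X=0$, and in both
cases $A=X+F$.

For any affine subspace $A$ put $v(A)=\int_Af$. Then $\mu_A$ has density
$f/v(A)$ on $A$. Let $\nu_A$ be the law of $Y-Y'$, where $Y,Y'$ are
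independent with law $\mu_A$. This is an even log-concave measure on $F$.
We set
\begin{equation}
N_q(A,\theta)=h_{Z_q(\nu_A)}(\theta),\qquad\theta\in S_F.
\end{equation}
The $L_q(\mu_A)$--norm of $\langle\cdot-{\rm bar}(\mu_A),\theta\rangle$
lies between $N_q(A,\theta)/2$ and $N_q(A,\theta)$, so our task is to
bound $R(Z_q(\nu_A))$.

\begin{definition}
The section $A$ is {\it $\beta$--regular} if $v(A)\gr\beta^{-k}$ and
$\int\|y\|_2\,d\nu_A\ls\beta\sqrt n$.
\end{definition}

\begin{lemma}\label{regular}
For every $a\gr1$ there is $\beta=\beta(a)\gr1$ such that $A$ is
$\beta$--regular with probability at least $1-2e^{-ak}$.
\end{lemma}

\begin{proof}
Let $E=F^\perp$, so that $v(A)=f_E(P_EX)$. If $\mu$ is even and $X=0$,
then $v(A)=\|f_E\|_\infty$. If $X$ has law $\mu$, fix $F$ and let $z_0$
be a maximum point of $f_E$. By log-concavity,
$$\E\Big(\frac{\|f_E\|_\infty}{v(A)}\Big)^{1/2}
=\int_E\sqrt{f_E(z_0)f_E(z)}\,dz
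\ls\int_Ef_E\Big(\frac{z_0+z}2\Big)dz=2^k.$$
In both cases, \eqref{slicing} and Markov's inequality give
$v(A)\gr c^k(2e^a)^{-2k}$ with probability at least $1-e^{-ak}$.

Next, for every fixed $x$, polar coordinates centered at $x$ give
$$\E\int_{x+F}\|y-x\|_2^kf(y)\,dy
=\frac{m|B_2^m|}{n|B_2^n|}\int_{\R^n}f\ls n^{k/2}.$$
Hence $\int_A\|y-X\|_2^kf(y)\,dy\ls e^{ak}n^{k/2}$ with probability at
least $1-e^{-ak}$. When both events occur, H\"older's inequality gives
$\int\|y-X\|_2\,d\mu_A\ls Ce^{3a}\sqrt n$. The triangle inequality
completes the proof.
\end{proof}

\begin{proposition}\label{directions}
If $A$ is $\beta$--regular, then for $1\ls q\ls m$ and $\delta>0$,
\begin{equation}\label{small}
\sigma\{\theta\in S_F:N_q(A,\theta)\ls\delta\sqrt q\}\ls(C_\beta\delta)^m,
\end{equation}
and for integers $1\ls q\ls m/2$,
\begin{equation}\label{some}
\sigma\{\theta\in S_F:N_q(A,\theta)\ls C_\beta\sqrt q\}\gr e^{-C_\beta q}.
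\end{equation}
Here $C_\beta\gr1$ depends only on $\beta$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\beta$. The density of $\nu_A$ is
at most $\|f\|_\infty/v(A)\ls C^m$, by \eqref{slicing} and because
$m\gr n/2$. Thus \eqref{small} follows from \eqref{lyz} and Markov's
inequality. If $2q\ls m$, then \eqref{lyz} also gives
$\int N_q^{-2q}d\sigma\ls(C/\sqrt q)^{2q}$, while \eqref{paouris} gives
$\int N_q^{-q}d\sigma\gr(c/\sqrt q)^q$. The Paley--Zygmund inequality,
applied to $N_q^{-q}$, yields \eqref{some}.
\end{proof}

\section{Level sets of the marginals}

In this section $q\gr1$ is fixed. We start with a standard
one-dimensional fact.

\begin{lemma}\label{oned}
Let $g$ be an upper semicontinuous log-concave function on $\R$ with
$0<\int g<\infty$. Let $M=\max g$ and $J=\{g\gr e^{-q}M\}$. Then
\begin{equation}\label{levels}
|\{g\gr e^{-\lambda q}M\}|\ls\lambda|J|\quad(\lambda\gr1),\qquad
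e^{-q}M|J|\ls\int g\ls3M|J|.
\end{equation}
Let $\xi,\xi'$ be independent with density $g/\int g$. Then $\xi$ falls
in any given subinterval of $J$ of length $|J|/3$ with probability at
least $e^{-q}/9$, and
\begin{equation}\label{kappa}
\kappa^{-1}|J|\ls(\E|\xi-\xi'|^q)^{1/q}\ls\kappa|J|,
\end{equation}
where $\kappa\gr1$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $g(0)=M$ and $|J|=1$. By log-concavity,
$\{g\gr e^{-\lambda q}M\}\subseteq\lambda J$ for $\lambda\gr1$. In
particular $g(s)\ls Me^{-q|s|}$ for $|s|>1$, so $\int g\ls(2+2/e)M$. This
proves \eqref{levels}, and the claim about subintervals follows. Using
the two outer thirds of $J$ we get $\E|\xi-\xi'|^q\gr3^{-q}e^{-2q}/81$.
On the other hand,
$\E|\xi|^q\ls1+2e^q\int_1^\infty(se^{-s})^qds\ls1+2e^q$.
\end{proof}

\begin{definition}
For an affine subspace $A$ which meets the interior of the support of
$\mu$, let
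\begin{equation}
T(A)=\{y\in A^\perp:v(A+y)\gr e^{-q}v(A)\},\qquad S(A)=T(A)\cap(-T(A)).
\end{equation}
For a unit vector $\theta\in A^\perp$, let $\ell(A,\theta)$ be the length
of the chord $T(A)\cap\R\theta$.
\end{definition}

The function $y\mapsto v(A+y)$ is a translate of $f_{A^\perp}$. Hence
$T(A)$ is a convex body in $A^\perp$ with $0$ in its interior, and for
$\lambda\gr1$,
\begin{equation}\label{dilate}
v(A+y)\gr e^{-\lambda q}v(A)\quad\Longrightarrow\quad y\in\lambda T(A).
\end{equation}

We now complete the random section $A=X+F$ to a random flag. Choose $u$
uniformly in $S_F$, independently of $X$, and put
$A'=X+(F\cap u^\perp)$. The space $(A')^\perp=A^\perp\oplus\R u$ has
dimension $k+1$. By the uniqueness of the invariant probability measure
on pairs $(F,u)$,
\begin{equation}\label{flag}
\begin{array}{l}
\text{given $A$, the vector $u$ is uniform in $S_F$;}\\
\text{given $A'$, the vector $u$ is uniform in $S_{(A')^\perp}$.}
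\end{array}
\end{equation}
The function $g(s)=v(A'+su)$ is proportional to the density of
$\langle\cdot-X,u\rangle$ under $\mu_A$. Let $M$ and $J$ be associated
with $g$ as in Lemma~\ref{oned}. We call the flag {\it balanced} if $0$
lies in the middle third of $J$.

\begin{lemma}\label{balanced}
Given $A$ and $u$, the flag is balanced with probability at least
$e^{-q}/9$. For every flag,
\begin{equation}\label{chordlow}
\ell(A',u)\gr|J|\gr N_q(A,u)/\kappa.
\end{equation}
For a balanced flag,
\begin{equation}\label{chordup}
\ell(A',u)\ls2|J|\ls2\kappa N_q(A,u)\qquad\text{and}\qquad
\tfrac13|J|\,u\in S(A').
\end{equation}
\end{lemma}

\begin{proof}
If $\mu$ is even and $X=0$, then $g$ is even and every flag is balanced.
If $X$ has law $\mu$, then its conditional law given $A$ and $u$ is
$\mu_A$, and Lemma~\ref{oned} applies. The chord $T(A')\cap\R u$
corresponds to the interval $\{g\gr e^{-q}g(0)\}$, which contains $J$.
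For a balanced flag, this interval is contained in $\{g\gr e^{-2q}M\}$,
and $J\supseteq[-|J|/3,|J|/3]$. Now use \eqref{levels} and \eqref{kappa}.
\end{proof}

The next proposition transfers information between $A$ and its
hyperplanes.

\begin{proposition}\label{stability}
If the flag is balanced, then
\begin{equation}\label{up}
S(A')\subseteq8S(A)+\R u,
\end{equation}
and there is a linear hyperplane $H$ of $(A')^\perp$ such that
\begin{equation}\label{down}
(S(A)+\R u)\cap H\subseteq126\,S(A').
\end{equation}
\end{proposition}

\begin{proof}
For $y\in A^\perp$ and $s\in\R$ put $h(y,s)=v(A'+y+su)$. This function is
log-concave, $h(0,\cdot)=g$, and $\int h(y,s)\,ds=v(A+y)$.

Let $y+su\in T(A')$. Then $h(y,s)\gr e^{-q}g(0)\gr e^{-2q}M$, and so
$h(y/2,(s+t)/2)\gr e^{-3q/2}M$ for all $t\in J$. By \eqref{levels},
$$v(A+y/2)\gr\tfrac12e^{-3q/2}M|J|\gr\tfrac16e^{-3q/2}v(A)\gr e^{-4q}v(A).$$
Hence $y\in8T(A)$ by \eqref{dilate}. Applying this to $\pm(y+su)$ we get
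\eqref{up}.

Now let $y\in S(A)$. Let $M_\pm$ and $J_\pm$ be associated with the
functions $h(\pm y,\cdot)$ as in Lemma~\ref{oned}, and put
$\tau=\min\{M_+,M_-\}/M$. We claim that $\tau\gr e^{-9q}$; we may assume
that $\tau<1$. By \eqref{levels},
$$3M_\pm|J_\pm|\gr v(A\pm y)\gr e^{-q}v(A)\gr e^{-2q}M|J|.$$
Thus the interval $(J_++J_-)/2$ has length at least $e^{-2q}|J|/(6\tau)$.
On this interval $g\gr e^{-q}\tau M$, by log-concavity of $h$. So, by
\eqref{levels} again, its length is at most
$(1+\log(1/\tau))|J|\ls2|J|/\sqrt\tau$. It follows that
$\tau\gr e^{-4q}/144\gr e^{-9q}$.

By the claim and \eqref{dilate}, there are $s_\pm$ such that
$\pm y+s_\pm u\in9T(A')$. Put $t=(s_++s_-)/2$ and $s=(s_+-s_-)/2$. By
convexity $tu\in9T(A')$, so \eqref{chordup} gives $|t|\ls18|J|$ and
$-tu\in54T(A')$. Adding $-tu$ to the two points, we obtain
$\pm(y+su)\in63T(A')$. We have shown that
$$S(A)\subseteq63S(A')+\R u.$$

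Let $\|\cdot\|$ be the norm with unit ball $S(A')$. Choose a linear
functional $\phi$ with $|\phi|\ls\|\cdot\|$ and $\phi(u)=\|u\|$, and let
$H=\ker\phi$. If $x=z+\alpha u\in H$ and $\|z\|\ls63$, then
$\|\alpha u\|=|\phi(z)|\ls63$, and hence $\|x\|\ls126$. This proves
\eqref{down}.
\end{proof}

For a subspace $E$ of dimension $k$ or $k+1$, let $\gamma_E$ be the law
of $G/\sqrt k$, where $G$ is a standard Gaussian vector in $E$. The last
lemma of this section is purely geometric. It says that if a convex body
is wide in a fair number of directions and narrow in a fair number of
others, then it has chords which are much shorter still.

\begin{lemma}\label{flat}
There is an absolute constant $C_0\gr1$ with the following property. Let
$T\subset\R^{k+1}$ be a convex body with $0$ in its interior, let
$S=T\cap(-T)$, and let $\ell(\theta)$ be the length of $T\cap\R\theta$.
Let $L>0$ and $0<r\ls k/32$. Assume that $\gamma_H(L^{-1}S\cap H)\gr
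e^{-r}$ for some linear hyperplane $H$. Then at least one of the
following holds:
\begin{equation}\label{alternative}
{\rm (a)}\ \ \sigma\{\ell\ls L/4\}\ls4e^{-r};\qquad\quad
{\rm (b)}\ \ \sigma\{\ell\ls60\sqrt{r/k}\,L\}\gr e^{-C_0k}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $L=1$ and that (a) fails. Put
$\eta=\sqrt{8r/k}\ls1/2$. Let $Z$ have law $\gamma_{\R^{k+1}}$, and let
$\zeta={\rm dist}(Z,H)$. Each of the four conditions
$${\rm dist}(P_HZ,S\cap H)\ls\eta,\qquad\zeta\ls\eta,\qquad
\zeta\gr e^{-r}/\sqrt k,\qquad\|Z\|_2\gr1/2$$
fails with probability at most $e^{-r}$. For the first, this follows from
the Gaussian concentration inequality
$\int\exp(k\,{\rm dist}(x,V)^2/4)\,d\gamma_H(x)\ls1/\gamma_H(V)$ (see
\cite{Mau}). The next two are one-dimensional estimates. The last fails
with probability at most $(e^{3/4}/4)^{k/2}\ls e^{-k/4}$, by Chernoff's
bound.

The direction of $Z$ is uniform and (a) fails. So there is a point $z$
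which satisfies all four conditions and has $\ell(z/\|z\|_2)\ls1/4$. If
$\|\cdot\|_T$ is the gauge of $T$, this gives $\|\pm z\|_T\gr2$. Write
$z=z_0+z_1$ with $z_0\in S\cap H$ and $\|z_1\|_2\ls2\eta$. Then
$$\|\pm z_1\|_T\gr1\qquad\text{and}\qquad
{\rm dist}(z_1,H)\gr e^{-r}/\sqrt k.$$
Let $W=S\cap H\cap3B_2^{k+1}$. Every $x\in z_1+\eta W$ satisfies
$\|\pm x\|_T\gr1/2$ and $\|x\|_2\ls5\eta$. Therefore
$$\ell\Big(\frac{x}{\|x\|_2}\Big)
=\frac{\|x\|_2}{\|x\|_T}+\frac{\|x\|_2}{\|-x\|_T}
\ls20\eta\ls60\sqrt{r/k}.$$

It remains to estimate the measure of these directions. We have
$\gamma_H(W)\gr e^{-r}-e^{-2k}\gr e^{-r}/2$, and hence
$|W|\gr\frac12e^{-r}(2\pi/k)^{k/2}$. The cone with apex $0$ and base
$z_1/\eta+W$ lies in $5B_2^{k+1}$, and its height is at least
$e^{-r}/\sqrt k$. So the directions of its points have measure at least
$$\frac{e^{-r}|W|}{\sqrt k\,(k+1)\,|5B_2^{k+1}|}\gr e^{-C_0k}.$$
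This proves (b).
\end{proof}

\section{Proof of the Theorems}

Let $C_0$ be the constant of Lemma~\ref{flat}. We fix
$\beta=\beta(C_0+1)$ from Lemma~\ref{regular} and $C_1=C_\beta$ from
Proposition~\ref{directions}; both are absolute constants. From now on,
``regular'' means $\beta$--regular. We also fix
$\varepsilon_0\in(0,1/32]$ so small that
\begin{equation}\label{eps}
480\,\kappa^2C_1^2\sqrt{\varepsilon_0}\ls e^{-(C_0+1)},
\end{equation}
and we put
$$r=\varepsilon_0k,\qquad B=1008\,\kappa C_1,\qquad
c_0=\frac{\varepsilon_0}{4(C_1+1)}.$$
For a given $q$, we say that $A$ is {\it flat} if
\begin{equation}
\gamma_{A^\perp}\Big(\frac{S(A)}{B\sqrt q}\Big)\gr e^{-r}.
\end{equation}
This happens, for example, for a coordinate section of the cube when
$q\ll k$. We first show that it rarely happens for a random section.

\begin{proposition}\label{notflat}
If $q$ is an integer with $1\ls q\ls c_0k$, then
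$$\Prob(A\text{ is regular and flat})\ls63e^{-r/2}.$$
\end{proposition}

\begin{proof}
Let $L=8\kappa C_1\sqrt q$, so that $B\sqrt q=126L$. Let $\Omega$ be the
event that $A$ is regular and flat, that $N_q(A,u)\ls C_1\sqrt q$, and
that the flag is balanced. Condition first on $A$ and then on $u$. By
\eqref{some} and Lemma~\ref{balanced},
\begin{equation}\label{omegalow}
\Prob(\Omega)\gr\tfrac19e^{-(C_1+1)q}\,\Prob(A\text{ is regular and flat}).
\end{equation}

We bound $\Prob(\Omega)$ from above by conditioning on $A'$. Let
$\mathcal A$ and $\mathcal B$ be the events that $T(A')$ satisfies (a)
and (b) of \eqref{alternative}, respectively. They depend only on $A'$.

Suppose that $\Omega$ occurs. Then $\ell(A',u)\ls L/4$ by
\eqref{chordup}. The cylinder $V=(126L)^{-1}S(A)+\R u$ has
$\gamma_{(A')^\perp}(V)\gr e^{-r}$, because $A$ is flat. Let $H$ be the
hyperplane in \eqref{down}. The Gaussian measure of a slice of $V$
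parallel to $H$ is an even log-concave function of its height, so it is
largest for the central slice. Hence
$$\gamma_H(L^{-1}S(A')\cap H)\gr\gamma_H(V\cap H)\gr e^{-r}.$$
By Lemma~\ref{flat}, one of $\mathcal A$ and $\mathcal B$ occurs. Using
\eqref{flag}, we conclude that
\begin{equation}\label{omegaup}
\Prob(\Omega)\ls\Prob\big(\mathcal A\cap\{\ell(A',u)\ls L/4\}\big)
+\Prob(\mathcal B)\ls4e^{-r}+\Prob(\mathcal B).
\end{equation}

To estimate $\Prob(\mathcal B)$ we use both parts of \eqref{flag}. By
\eqref{chordlow}, Lemma~\ref{regular} and \eqref{small},
\begin{align*}
e^{-C_0k}\,\Prob(\mathcal B)
&\ls\Prob\big(\ell(A',u)\ls60\sqrt{\varepsilon_0}\,L\big)
\ls\Prob\big(N_q(A,u)\ls60\kappa\sqrt{\varepsilon_0}\,L\big)\\
&\ls2e^{-(C_0+1)k}+\big(480\,\kappa^2C_1^2\sqrt{\varepsilon_0}\big)^m
\ls3e^{-(C_0+1)k}.
\end{align*}
The last step uses \eqref{eps} and $m\gr k$. Thus
$\Prob(\mathcal B)\ls3e^{-k}$, and \eqref{omegaup} gives
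$\Prob(\Omega)\ls7e^{-r}$. Since $(C_1+1)q\ls r/4$, the proposition
follows from \eqref{omegalow}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{measure}}]
We may assume that $c_0k\gr1$, since otherwise the statement is empty
for a suitable $C$. Fix an integer $1\ls q\ls c_0k$. Let $\mathcal H$ be
the event that $A$ is not flat and
\begin{equation}\label{heavy}
R(Z_q(\nu_A))\gr48\kappa B\sqrt q\,\sqrt{12n/r}.
\end{equation}
It depends only on $A$. On $\mathcal H$, let $x$ be a point of
$Z_q(\nu_A)$ of largest Euclidean norm. Then
$N_q(A,u)\gr|\langle x,u\rangle|$. Moreover,
$$\sigma\big\{u\in S_F:|\langle x,u\rangle|\gr\sqrt{r/(12n)}\,\|x\|_2\big\}
\gr ce^{-r/4}.$$
To see this, write $u=G/\|G\|_2$ with $G$ standard Gaussian in $F$, and
require that the coordinate of $G$ along $x$ be at least $\sqrt r/2$ and
that the orthogonal component have norm at most $\sqrt{2m}$.

Let $\Omega'$ be the event that $\mathcal H$ occurs, that
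$N_q(A,u)\gr48\kappa B\sqrt q$, and that the flag is balanced. Since
$q\ls r/4$, the last estimate and Lemma~\ref{balanced} give
\begin{equation}\label{primelow}
\Prob(\Omega')\gr ce^{-r/2}\,\Prob(\mathcal H).
\end{equation}
On $\Omega'$ we have, by \eqref{up} and by \eqref{chordlow} and
\eqref{chordup} respectively,
\begin{equation}\label{two}
\gamma_{(A')^\perp}\Big(\frac{S(A')}{8B\sqrt q}\Big)<e^{-r}
\qquad\text{and}\qquad u\in\frac{S(A')}{16B\sqrt q}.
\end{equation}
The first condition depends only on $A'$. A vector with law
$\gamma_{(A')^\perp}$ has norm at most $2$ with probability at least
$1/2$, independently of its direction. Therefore
$$\tfrac12\,\sigma\Big\{\theta\in S_{(A')^\perp}:
\theta\in\frac{S(A')}{16B\sqrt q}\Big\}
\ls\gamma_{(A')^\perp}\Big(\frac{S(A')}{8B\sqrt q}\Big).$$
Conditioning on $A'$, we see from \eqref{flag} and \eqref{two} that
$\Prob(\Omega')\ls2e^{-r}$. By \eqref{primelow},
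$\Prob(\mathcal H)\ls Ce^{-r/2}$.

Together with Lemma~\ref{regular} and Proposition~\ref{notflat}, this
shows that \eqref{heavy} has probability at most $Ce^{-r/2}$. Summing
over the integers $q\ls c_0k$, we find that with probability at least
$1-Ce^{-ck}$,
\begin{equation}\label{smallq}
R(Z_q(\nu_A))\ls C\sqrt{qn/k}
\end{equation}
for all of them. By \eqref{borell}, this extends to all real
$1\ls q\ls k$, with a different absolute constant.
\end{proof}

For $q\gr k$ we use the comparison mentioned in the introduction. It is
essentially known (compare \cite{Pa}), and we include a proof.

\begin{lemma}\label{largeq}
If $A$ is regular and $q\gr k$, then $Z_q(\nu_A)\subseteq CZ_q(\mu)\cap F$.
\end{lemma}

\begin{proof}
Fix $u\in S_F$, put $E=F^\perp\oplus\R u$, and let $Y$ have density $f_E$.
We first show that for $p\gr k+1$ and $x\in E$,
\begin{equation}\label{levelZ}
f_E(x)\gr e^{-p}\|f_E\|_\infty\quad\Longrightarrow\quad x\in CP_EZ_p(\mu).
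\end{equation}
Indeed, $f_E((x+y)/2)\gr e^{-p/2}f_E(y)$ for all $y$, so the density of
$(x+Y)/2$ is at most $2^{k+1}e^{p/2}f_E$. Since $\E Y=0$, for every
$\theta\in E$ we get
$$\tfrac12|\langle x,\theta\rangle|
\ls\big\|\langle(x+Y)/2,\theta\rangle\big\|_{L_p}
\ls2\sqrt e\,\|\langle Y,\theta\rangle\|_{L_p},$$
which is \eqref{levelZ}.

The set $P_EA$ is a line parallel to $u$, and the integral of $f_E$ over
it is $v(A)$. Write the maximum of $f_E$ on this line as
$e^{-p_0}\|f_E\|_\infty$. Let $J_q$ be the segment of the line on which
$f_E\gr e^{-p_0-q}\|f_E\|_\infty$. Applying \eqref{levelZ} to its
endpoints gives
\begin{equation}\label{segment}
|J_q|\,u\in CP_EZ_{p_0+q+k}(\mu),\qquad q\gr1.
\end{equation}
In particular $|J_1|\ls C(p_0+k)$, by \eqref{borell} and isotropy. Then
\eqref{levels} and \eqref{slicing} give
$\beta^{-k}\ls v(A)\ls C^ke^{-p_0}(p_0+k)$, and hence $p_0\ls Ck$. So, if
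$q\gr k$, \eqref{segment} and \eqref{borell} provide $x\in CZ_q(\mu)$
with $P_Ex=|J_q|u$. This point belongs to $F$, and
$\langle x,u\rangle=|J_q|\gr N_q(A,u)/\kappa$ by \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Let $\mu$ be the uniform probability measure on $K/L_K$. It is isotropic,
and since $L_K\simeq1$ the rescaling affects only the constants. If $A$
is regular, then $\beta^{-k}\ls v(A)\ls C^k$ by \eqref{slicing}, so
$|D|^{1/k}\simeq1$.

Let $\Psi=\Psi_2(K)$ be the symmetric convex body with support function
$\theta\mapsto\|\langle\cdot,\theta\rangle\|_{\psi_2}$, computed on $K$.
By \eqref{psi}, $\Psi\supseteq cB_2^n$ and $Z_q(\mu)\subseteq
C\sqrt q\,\Psi$ for all $q\gr1$. We use \eqref{smallq} for $q\ls k$ and
Lemma~\ref{largeq} for $q\gr k$. With probability at least $1-Ce^{-ck}$,
\begin{equation}\label{reduction}
b(D)\ls C\sqrt{n/k}+CR(\Psi\cap F).
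\end{equation}

The last term is estimated by a standard argument. By
\cite[Theorems 1.3 and 1.4]{GPT}, the second of which relies on the
mean width estimate of Bizeul \cite{Biz2},
\begin{equation}\label{gpt}
v_j(\Psi):=\max_{\dim E=j}\Big(\frac{|P_E\Psi|}{|B_2^j|}\Big)^{1/j}
\ls C\sqrt{n/j},\qquad w(\Psi)\ls C\sqrt{\log n}.
\end{equation}
The low $M^*$--estimate (see \cite{PT} and \cite{Go}) states that a
symmetric convex body $V$ satisfies $R(V\cap F)\ls C\sqrt{n/k}\,w(V)$
with probability at least $1-Ce^{-ck}$. Taking $V=\Psi$ we obtain
$R(\Psi\cap F)\ls C\sqrt{(n/k)\log n}$.

Next take $V=\Psi\cap\rho B_2^n$, where $\rho\gr2$. Every projection of
$V$ is within distance $C\rho$ of a Euclidean ball. The Milman--Pisier
inequality \cite{MP} (see also \cite{EM}), combined with Pisier's
logarithmic bound for the Rademacher projection, therefore gives
$$\sqrt n\,w(V)\ls C\log\rho\,\sum_{j=1}^n\frac{v_j(V)}{\sqrt j}
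\ls C\log\rho\,\sum_{j=1}^n\frac{\min\{\rho,\sqrt{n/j}\}}{\sqrt j}
\ls C\sqrt n\,\log^2\rho.$$
Choose $\rho=C'\sqrt{n/k}\,\log^2(en/k)$, where $C'$ is a sufficiently
large absolute constant. The low $M^*$--estimate then gives
$R(V\cap F)<\rho$, and by convexity $R(\Psi\cap F)<\rho$. Inserting the
two bounds in \eqref{reduction} proves \eqref{mainbound}.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor}}]
We work on the event that $A$ is regular and $b(D)\ls C(\varepsilon)$.
Part (i) is Markov's inequality. The main theorem of \cite{OAI} states
that a centered log-concave probability measure with a density, whose
unit linear functionals all have $\psi_2$--norm at most $b$, satisfies
the logarithmic Sobolev inequality with constant $Cb^2$. This gives (ii).

The first assertion of (iii) follows from \eqref{small} with $q=1$ and a
small absolute $\delta$. For the second, the covariance matrix of $D$ has
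determinant at least $c^m$, because $|D|^{1/m}\gr c$, and its eigenvalues
are at most $C(\varepsilon)$. Hence at most $\varepsilon n$ eigenvalues
are smaller than a suitable $c(\varepsilon)>0$. On the span of the other
eigenvectors, the centered unit functionals have $L_2$--norm at least
$\sqrt{c(\varepsilon)}$, and by \eqref{borell} their $L_1$--norms are
bounded below as well.
\end{proof}

\begin{remark}\label{sharp}
Let $K$ be the cross-polytope of volume one, so that
$h_K(\theta)\simeq n\|\theta\|_\infty$. On a symmetric convex body of
dimension $m$, the maximum of a linear functional is at most $C\sqrt m$
times its $\psi_2$--norm. Every subspace of dimension $d$ contains a unit
vector $\theta$ with $\|\theta\|_\infty\gr\sqrt{d/n}$, and then
$\|\langle\cdot,\theta\rangle\|_{\psi_2}\gr c\sqrt d$ on $K$. So
Theorem~\ref{main} has no analogue for marginals.

Also, by the theorem of Garnaev and Gluskin \cite{GG}, every subspace $F$
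of codimension $k$ satisfies
$R(K\cap F)\gr cn\min\{1,\sqrt{\log(en/k)/k}\}$. For
$\log n\ls k\ls n/2$ this gives
$$b(K\cap F)\gr c\sqrt{\frac nk\log\frac{en}k}.$$
In this range \eqref{mainbound} is therefore optimal up to a factor
$\log^{3/2}(en/k)$. It is optimal up to a constant depending only on
$\varepsilon$ if $k\gr\varepsilon n$ or $k\ls n^{1-\varepsilon}$.
\end{remark}

\begin{remark}
Theorem~\ref{main} bounds the $\psi_2$--norm of every unit functional on
$D$ at the scale fixed by the volume of $D$, and this is the form needed
for concentration. It does not exclude a few directions in which $D$ has
very small variance. For this reason the ratio of the $\psi_2$--norm to
the $L_1$--norm is controlled only for the directions described in
Corollary~\ref{cor}(iii). We do not know whether some section of
proportional dimension always has this ratio bounded in every direction.
\end{remark}

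\end{document}
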